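# Fragmentation and erasure of regular islands cut by a discontinuity: an area law for the extended standard nontwist map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the extended standard nontwist map have indicated that a regular island centered on a discontinuity line loses its enclosing curves and breaks into smaller regular components. We prove a quantitative version of this scenario for a class of kicked maps. For any nonzero jump $J$, no invariant curve encloses a point of the line. For small $J$, the fate of the island depends on the sign of $\beta J$, where $\beta$ is the twist coefficient at its center. If $\beta J>0$, a central disc of fixed size shatters into KAM islands of diameter $O(|J|^{1/2})$. They cover, up to an arbitrarily small error, at least $3\ln2-\pi^2/8\approx84.6\%$ of its area, whatever the map. If $\beta J<0$, the KAM curves are replaced by hyperbolic annuli that almost every orbit leaves, and some orbits travel from distance $O(|J|^{1/3})$ of the center to a fixed distance. The twin period-2 chains of the nontwist map have opposite signs, which accounts for their observed asymmetry.

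## I. Introduction

The phase space of a typical two-dimensional, area-preserving map is shared between regular islands and a chaotic sea [1]. Around a nondegenerate elliptic periodic point, the Kolmogorov-Arnold-Moser (KAM) theorem provides invariant curves that fill most of a small disc, and each of them blocks transport [2,3]. A small smooth perturbation merely deforms most of these curves. A perturbation with a jump lies outside the scope of the theorem, however small the jump is.

Much of what is known about jumps concerns maps that are affine on each side of the cut. The periodic orbits and fluxes of the sawtooth map can be written explicitly [4,5]. Piecewise rotations have infinitely many periodic islands [6], and their total area can stay positive in singular limits [7]. Cheung, Goetz and Quas showed that, for a piecewise rotation by an irrational angle, one family of islands has asymptotic density $3\ln2-\pi^2/8$ in the plane [8]. De Simoi and Dolgopyat found a hyperbolic-elliptic alternative in Fermi-Ulam models whose high-energy limit is a sawtooth map [9].

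Recently, Rolim Sales *et al.* [10] studied the extended standard nontwist map (ESNM) [11] with a noninteger mode $m$. Their simulations indicate that islands centered on the discontinuity line have no last KAM curve, break into small regular pieces, and let orbits escape. They also found that one period-2 chain becomes mostly chaotic while its twin stays mostly regular. That work gives no proofs, no measure of the fragments, and no rule to decide which chain survives.

In this paper, we supply these three things for a small jump. The main result is an area law for the fragments (Theorem 2). Its constant is the one found in Ref. [8]. What is new is that it governs a nonlinear, nonintegrable island, on a disc that does not shrink with the jump. For the opposite sign of the jump, we prove hyperbolicity and escape (Theorems 3 and 4). Escape is proved only for that sign, and only up to a fixed distance from the center.

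The paper is organized as follows. Section II presents the model, and Sec. III rules out enclosing curves. Section IV reduces the local dynamics to a pendulum. Section V proves the area law, and Sec. VI treats hyperbolicity and escape. Section VII applies the results to the ESNM, and Sec. VIII contains our conclusions.

## II. The model

We consider the maps of the cylinder

$$T_c:\quad y'=y+f(x)+c\,g(x),\qquad x'=x+\Omega(y')\pmod 1,\qquad 0\le x<1. \tag{1}$$

All functions are $C^\infty$, $f$ is odd and 1-periodic, and $g(0)\ne g(1)$. Across the line $\ell=\{x=0\}$ the kick jumps by

$$J=c\,[g(0)-g(1)].$$

The ESNM has $f=-b\sin2\pi x$, $g=-\sin2\pi mx$ and $\Omega=a(1-y^2)$, so $J=c\sin2\pi m$. Half-integer $m$ gives a continuous map and is excluded.

Let $z_*=(0,y_*)$ be an elliptic point of $T_0$ of period $P$, with the rest of its orbit off $\ell$, and put $G=T_0^P$. The map $T_0$ is reversed by $R(x,y)=(-x,y+f(x))$. In the coordinates

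$$X=x/\chi=r\sin\theta,\qquad Y=\chi\,[y-y_*+f(x)/2]=r\cos\theta,$$

$R$ is the reflection $\theta\mapsto-\theta$. For a suitable $\chi>0$, the linear part of $G$ is the rotation by an angle $\alpha$. With $I=r^2/2$, the area element is $d\theta\,dI$.

If $\alpha/2\pi$ is irrational, then for any $N$ a symplectic change of coordinates tangent to the identity gives the Birkhoff normal form

$$G=\Phi+O(r^N),\qquad \Phi(\theta,I)=(\theta+\omega(I),I),\qquad \omega(I)=\alpha+\beta I+\cdots. \tag{2}$$

By reversibility, the Hamiltonian terms removed at each order are even in $\theta$, so the generators can be taken odd. The change then commutes with $R$, and $\ell$ is still given by $\sin\theta=0$. From Sec. IV onward we assume:

**(H)** $\alpha/2\pi$ is irrational and $\beta\ne0$.

The reflection $y\mapsto-y$ preserves the form (1) and reverses both $\beta$ and $J$. In the proofs of Secs. IV–VI we therefore take $\beta>0$.

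Near $z_*$, the return map $F=T_c^P$ has two smooth branches $F^\pm$. They are obtained by using, in the first step, smooth extensions $g_\pm$ of $g$ from the right and from the left of $\ell$. They satisfy

$$F^+=F^-\circ Z,\qquad Z(x,y)=\big(x,\;y+c[g_+(x)-g_-(x)]\big), \tag{3}$$

and $Z$ translates $\ell$ by $J$. Moreover, $G^{-1}F^\pm=\mathrm{id}+c\,\mathcal X^\pm+O(c^2)$, where $\mathcal X^\pm$ has a smooth Hamiltonian $H^\pm$. The difference $H^+-H^-=-\int_0^x(g_+-g_-)$ vanishes on $\ell$. Hence, for some constants $A_1,A_2$,

$$-c\,\partial_\theta H^\pm=\tfrac12J\chi r\,[\pm\cos\theta+A_1\cos\theta+A_2\sin\theta+O(r)]. \tag{4}$$

The rate that controls the dynamics is

$$\lambda(r)=\sqrt{|\beta J|\chi r/\pi}.$$

## III. Absence of a last KAM curve

The first question is whether an invariant curve can survive the cut. The answer requires no smallness assumption.

**Theorem 1.** *Let $J\ne0$, and let $\Gamma$ be a finite union of disjoint Jordan curves with $T_c\Gamma=\Gamma$. Then none of these curves encloses a point of $\ell$ or winds around the cylinder.*

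*Proof.* The map $T_c$ is the kick $S(x,y)=(x,y+f(x)+cg(x))$ followed by a homeomorphism. Thus $S\Gamma$ is also a finite union of disjoint Jordan curves. Let $K$ be the compact set of heights at which $\Gamma$ accumulates on $\ell$ as $x\uparrow1$, and define $K'$ likewise for $S\Gamma$. Continuity from the left gives $K'=K+cg(1)$.

By invariance of domain, $K$ also consists of the heights of those points of $\Gamma\cap\ell$ that have no neighborhood in $\Gamma\cap\{0\le x<1/2\}$ homeomorphic to an open interval. Since $S$ is a homeomorphism of this strip, $K'=K+cg(0)$.

Thus $K=K+J$, so $K$ is empty. Hence $\Gamma$ lies in a strip $0\le x\le1-\varepsilon$. ∎

Absence of curves does not by itself imply transport. For instance, all orbits of the invertible piecewise rotations of Ref. [6] are bounded when the angle is rational. We therefore need to determine what replaces the curves.

## IV. Local dynamics inside the island

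In coordinates where $G$ is close to a twist $\Phi$, we write the branches as

$$I'=I+\phi_\pm(\theta,I),\qquad \theta'=\theta+\omega(I')+\psi_\pm(\theta,I). \tag{5}$$

The map $F$ uses the sign of $\sin\theta$. We fix $0<\gamma<1/3$ and a large $N\ge2/\gamma$, and consider two kinds of annuli.

*The shell.* In the coordinates (2), for $r\ge|J|^{1/3}$,

$$|\partial_\theta^i\partial_I^j\phi_\pm|+r^2|\partial_\theta^i\partial_I^j\psi_\pm|\le C_{ij}E\,r^{-2j},\qquad E(r)=|J|r+r^{N+1}. \tag{6}$$

The shell is $M|J|^{1/3}\le r\le|J|^\gamma$, with $M$ large. There $E\asymp\lambda^2$ and $\lambda/r^2=O(M^{-3/2})$.

*Circle annuli.* Let $\mathcal C$ be the set of frequencies $\omega_\circ>\alpha$ with

$$\|k\omega_\circ/2\pi\|\ge(\omega_\circ-\alpha)^2k^{-2}\quad\text{for all }k\ge1,$$

where $\|\cdot\|$ is the distance to $\mathbb Z$. It misses only $O(\tau^2)$ of $[\alpha,\alpha+\tau]$.

We use Moser's theorem in its standard quantitative form [2,3]. Consider an exact perturbation of an integrable twist map that is smaller, in a high $C^l$ norm, than a fixed power of the twist and of the Diophantine constant. Then there is a smooth invariant circle with the given frequency, whose parametrization is $C^k$-close to the unperturbed one, with uniform bounds.

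For $N$ large, this applies to (2) at every $\omega_\circ\in\mathcal C$ near $\alpha$. The resulting circle is unique, hence symmetric under $R$. We denote its enclosed area by $2\pi I_\circ=\pi r_\circ^2$.

We straighten this circle and normalize $G$ around it, again with odd generators. This gives coordinates in which $R$ is $\theta\mapsto-\theta$ and $G=\Phi+O(|I-I_\circ|^{N'})$, with $N'$ as large as we wish. Here $\omega(I_\circ)=\omega_\circ$, and $\omega'(I_\circ)\to\beta$ as $r_\circ\to0$. The circle annulus is $|I-I_\circ|\le|J|^\gamma$. In it,

$$\phi_\pm=-c\,\partial_\theta H^\pm+O(J^2),\qquad \psi_\pm=O(J), \tag{7}$$

together with any fixed number of derivatives. These bounds are uniform for $r_\circ$ in a compact range away from zero.

We write $\eta$ for any error that can be made as small as desired. In the shell this is done by taking $M$ large and $|c|$ small. In a circle annulus it is done by taking $r_\circ$ small and then $|c|$ small. In both cases $\phi_\pm$ equals the right side of (4), with $O(r)$ replaced by an error $\eta$ that is small with its $\theta$-derivatives. All these estimates persist when the annuli are widened by a fixed factor.

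**Lemma 1.** *Fix $k$ and $t_0$. Let $(\theta_j,I_j)$, $0\le j\le n$, be an orbit starting in one of these annuli, with either branch allowed on $\ell$. Let $\lambda$ be the rate at its first point, and suppose $n\lambda\le t_0$. Around the $j$th point use the coordinates*

$$u=\theta-\theta_j,\qquad v=\beta(I-I_j)/\lambda.$$

*On the unit disc, the composition of the branches followed by the orbit is $\eta$-close in $C^k$ to the time-$n\lambda$ map of the pendulum*

$$\dot u=v,\qquad \dot v=-\operatorname{sgn}(J)\sin u.$$

*Proof.* Along the orbit, $I$ changes by $O(\lambda)$. This is negligible compared with $r^2$ in the shell, and with $|J|^\gamma$ in a circle annulus. By (4)–(7), one step reads

$$u'=u+\lambda(v+\eta),\qquad v'=v+\lambda\Big\{\tfrac\pi2\operatorname{sgn}(J)\,[B_j(\theta_j+u)-B_j(\theta_j)]+\eta\Big\}.$$

Here $B_j=\pm\cos+A_1\cos+A_2\sin$, with the sign of the $j$th branch, and the errors are small in $C^k$ on bounded sets.

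Over a block of fixed length $n_0$, the angles follow the rotation by $\alpha$ up to $\eta$. By equidistribution, for $n_0$ large the block average of the square bracket is close in $C^k$ to

$$\frac1{2\pi}\int_0^{2\pi}\operatorname{sgn}(\sin\theta)\,[\cos(\theta+u)-\cos\theta]\,d\theta=-\frac2\pi\sin u.$$

Each block is therefore an Euler step of length $n_0\lambda$ for the pendulum, with error $\eta n_0\lambda$. Gronwall's inequality, applied to the maps and their derivatives, completes the proof. ∎

## V. Fragmentation of the island

For $\beta J>0$, every orbit sees the stable equilibrium of the pendulum. This turns the resonances into islands, whose area we now compute.

We call a *fragment* an open disc that contains an elliptic periodic point, is bounded by a smooth curve invariant under the corresponding power of $F$, and never meets $\ell$ under iteration.

**Theorem 2.** *Assume (H) and $\beta J>0$. For every $\varepsilon>0$ there is $\rho_\varepsilon>0$ with the following property. If $0<\rho<\rho_\varepsilon$ and $|c|$ is small enough, the disc $r<\rho$ contains pairwise disjoint fragments, of diameter $O(|J|^{1/2})$ and period of order $|J|^{-1/2}$, with total area at least*

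$$\Big(3\ln2-\frac{\pi^2}8-\varepsilon\Big)\pi\rho^2.$$

The proof also gives their shapes. A fragment with rotation angle $\pi p/q$ is close to an ellipse with semiaxes $d$ in $\theta$ and $\lambda d/|\beta|$ in $I$, where

$$d=\frac{\pi\lambda}4\cot\frac t2,\qquad t=q\lambda<\pi. \tag{8}$$

*Proof.* We choose, in this order, $\varepsilon$, a large number $B$, the radius $\rho$, and $c$. Constants $C$ are absolute and constants $C_\varepsilon$ depend only on $\varepsilon$. Those in $O(\cdot)$ may depend on everything except $c$.

Take a circle with $\varepsilon\rho\le r_\circ\le(1-\varepsilon)\rho$. Put $\gamma=1/20$, $\delta=|J|^{\gamma}$ and $\lambda=\lambda(r_\circ)\asymp|J|^{1/2}$.

*Step 1: selection of resonances.* Consider the reduced fractions $p/q$ such that $\pi p/q\in[\omega_\circ,\omega_\circ+\delta)$ and $t=q\lambda\in(0,\pi)$ is at distance at least $\varepsilon$ from $(\pi/12)\mathbb Z$. With $\nu=p/2q$, call the fraction *good* if

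$$\sum_{k=1}^{q-1}\frac1{k\|k\nu\|}\le\delta^{-2},\qquad \sum_{1/\delta<k\le q}\frac{\lambda}{k(\lambda^2+\|k\nu\|^2)}\le B. \tag{9}$$

The numbers $\nu$ are at least $\lambda^2/2\pi^2$ apart. For $k\le\pi/\lambda$, the quantity $\lambda+\|k\nu\|$ changes by a bounded factor when $\nu$ moves by $\lambda^2$. Sums over fractions are thus bounded by $C\lambda^{-2}$ times integrals in $\nu$.

For $k<q$ we have $\|k\nu\|\ge1/2q\ge\lambda/2\pi$. The first sum in (9), added over all fractions, is therefore at most $C\lambda^{-2}\ln^2\lambda$.

For the second sum we use $(\sum a_k)^{2/3}\le\sum a_k^{2/3}$. Since $k>1/\delta$, its power $2/3$, added over all fractions, is at most

$$C\delta\lambda^{-2}\sum_{k\le\pi/\lambda}k^{-2/3}\lambda^{1/3}\le C\delta\lambda^{-2}.$$

By Markov's inequality, at most $(CB^{-2/3}+o(1))\,\delta\lambda^{-2}$ fractions are not good.

*Step 2: an approximate periodic orbit.* Fix a good fraction. A bar denotes the average over $\theta$ of a piecewise defined function. Choose $I_*$ with $\omega(I_*)+\bar\psi(I_*)=\pi p/q$, and write $\phi(\theta)$, $\psi(\theta)$ for the functions at $I=I_*$. Put

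$$\beta_*=\omega'(I_*),\qquad \mu=\overline{\phi'},\qquad \lambda_*^2=-\beta_*\mu.$$

Both jumps of $\phi$ equal $J\chi r_\circ(1+\eta)$, so $\lambda_*=\lambda(1+\eta)$. Since $H^+=H^-$ on $\ell$, Eq. (7) gives $\bar\phi=O(J^2)$. Hence

$$\phi=\mu\,(s+\zeta),\qquad s(\theta)=(\theta\bmod\pi)-\pi/2,$$

where $\zeta$ is piecewise smooth, with jumps $\eta$ and mean $O(J)$.

On the grid $\xi_i=(2i+1)\pi/2q$, we seek a $2q$-periodic solution of

$$u_{i+p}-(2-\lambda_*^2)u_i+u_{i-p}=-\lambda_*^2\,[s(\xi_i)+\zeta(\xi_i)]. \tag{10}$$

The eigenvalues of the left side are $\lambda_*^2-4\sin^2\pi k\nu$. Since $\|k\nu\|$ is a multiple of $1/2q$ and $\varepsilon\le t\le\pi-\varepsilon$, their moduli are at least $(\lambda^2+\|k\nu\|^2)/C_\varepsilon$. The solution is therefore unique, and we split it as $u=u^s+u^\zeta$.

For $0<|k|\le q$, the discrete Fourier coefficients of $s$ are at most $C/|k|$, and those of $\zeta$ are at most $\eta/|k|+O(k^{-2})$. The zero modes are $O(\lambda^2)$. By the first condition in (9), the modes $|k|\le1/\delta$ contribute $O(\lambda^2\delta^{-5})=o(\lambda)$ to $u$. The second condition bounds the others, and gives

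$$|u^s|\le C_\varepsilon B\lambda,\qquad |u^\zeta|\le\eta\lambda.$$

The part $u^s$ can be found exactly, as for the sawtooth map [4]. By uniqueness it is $q$-periodic and $u^s_{-1-i}=-u^s_i$. Put $\Theta_i=\xi_i+u_i^s$. The gaps $\Delta_i=\Theta_i-\Theta_{i-1}$ satisfy

$$\Delta_{i+p}-(2-\lambda_*^2)\Delta_i+\Delta_{i-p}=\pi\lambda_*^2\,\mathbf 1_{q\mid i}.$$

With $2\sin(\vartheta/2)=\lambda_*$, the solution is

$$\Delta_{np}=\frac{\pi\lambda_*^2\cos[(n-q/2)\vartheta]}{2\sin\vartheta\,\sin(q\vartheta/2)},\qquad 0\le n\le q.$$

Since $q\vartheta=t(1+\eta)<\pi$, every gap is at least $\Delta_0=2d(1+\eta)$. Also $\Theta_0=-\Theta_{-1}=\Delta_0/2$.

Consequently, the $2q$ angles $\xi_i+u_i$ are at least $2d(1-\eta)$ apart. Each lies in the same component of $\mathbb R\setminus\pi\mathbb Z$ as $\xi_i$, at distance at least $d(1-\eta)$ from its ends.

*Step 3: the true orbit and its island.* Follow the indices $i_j=i+jp$ and set

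$$\hat\theta_j=\xi_{i_j}+u_{i_j},\qquad \hat I_j=I_*+w_j,\qquad w_j=(u_{i_j}-u_{i_{j-1}})/\beta_*.$$

Equation (10) says that $w_{j+1}-w_j=\phi(\xi_{i_j})+\mu u_{i_j}$.

We use the Erdős-Turán and Koksma inequalities [12]. Together with (9), they give, for $n\le2q$ and any $h$ of bounded variation,

$$\Big|\sum_{j<n}h(\xi_{i_j})-n\bar h\Big|\le C\delta^{-2}\operatorname{Var}h. \tag{11}$$

Since $w$ has zero mean over a period, $w_j=O(\lambda^2\delta^{-2})$. The variation of $u_{i_j}$ over a period is then $O(\lambda\delta^{-2})$.

Substituting $(\hat\theta_j,\hat I_j)$ in (5) leaves the defects

$$\psi(\xi_{i_j})-\bar\psi+O(\lambda^3)\ \text{ in }\theta,\qquad [\phi'(\xi_{i_j})-\mu]\,u_{i_j}+O(\lambda^4\delta^{-2})\ \text{ in }I.$$

By (11) and summation by parts, their partial sums up to time $2q$ are $O(\lambda^2\delta^{-2})$ and $O(\lambda^3\delta^{-4})$, respectively. In the norm $|\Delta\theta|+|\Delta I|/\lambda$, both are $o(\lambda)$.

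In this norm, each branch minus the identity has Lipschitz constant $O(\lambda)$. By Gronwall's inequality, the orbit of $(\hat\theta_0,\hat I_0)$ under the prescribed branches stays within $o(\lambda)$ of the approximate one. It therefore stays on the prescribed sides of $\ell$ and is an orbit of $F$. It closes up to $o(\lambda)$ after $q$ steps if $p$ is even, and after $2q$ steps if $p$ is odd.

By Lemma 1, the corresponding return map is $\eta$-close to the time-$t$ or time-$2t$ map of the pendulum. Our restriction on $t$ keeps the rotation angle away from all resonances of order at most four. The inverse function theorem then gives a fixed point within $o(\lambda)$.

The pendulum has nonzero twist, so the Birkhoff coefficient at this fixed point is bounded away from zero. Moser's small-twist theorem [2] applies uniformly to the compact family of maps involved. It yields an invariant curve around the fixed point in

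$$(1-3\varepsilon)d<\sqrt{u^2+v^2}<(1-2\varepsilon)d.$$

By Lemma 1, the intermediate images of the enclosed disc lie in $|u|<(1-\varepsilon)d$. By Step 2, they miss $\ell$ and one another. Each good fraction thus produces $2q$ disjoint fragments, each of area at least $(1-C\varepsilon)\pi d^2\lambda/\beta$. Different fractions give different rotation numbers, and hence disjoint fragments.

*Step 4: total area.* An interval of length $\delta/\pi$ contains $3\delta Q^2/\pi^3+O(Q\ln Q)$ reduced fractions with $q\le Q$. By (8), the sum of $2q\cdot\pi d^2\lambda/\beta$ over the fractions with $t\in[t_1,t_2]\subset(0,\pi)$ is asymptotic to

$$\frac{2\pi\delta}\beta\cdot\frac3{8\pi}\int_{t_1}^{t_2}t^2\cot^2\frac t2\,dt. \tag{12}$$

The integrand is bounded, so the excluded values of $t$ cost $C\varepsilon\delta/\beta$. One fraction contributes at most $C_\varepsilon\lambda^2/\beta$, so for $B$ large the fractions that are not good cost at most $\varepsilon\delta/\beta$. Integration by parts, with $\int_0^{\pi/2}x\cot x\,dx=\frac\pi2\ln2$, gives

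$$\frac3{8\pi}\int_0^\pi t^2\cot^2\frac t2\,dt=3\ln2-\frac{\pi^2}8.$$

Finally, the frequencies of the admissible circles have measure at least $(1-C\varepsilon)\beta\rho^2/2$. Proceeding from left to right, we cover them by disjoint windows $[\omega_\circ,\omega_\circ+\delta)$ with $\omega_\circ\in\mathcal C$. Adding (12) over the windows and renaming $\varepsilon$ proves the theorem. ∎

## VI. Hyperbolicity and escape

For $\beta J<0$, every orbit sees the unstable equilibrium of the pendulum. We first show that the same annuli then trap no area at all. The argument uses invariant cones and ideas from Hopf's method [13].

**Theorem 3.** *Assume (H) and $\beta J<0$, and let $\varepsilon>0$. Let $\mathcal A$ be the shell with $M$ large, or a circle annulus with $r_\circ$ small. For $|c|$ small enough:*

*(a) along any orbit that stays in $\mathcal A$ for $n$ steps,*

$$\Big|\ln\|DF^n\|-\sum_{j<n}\lambda(r_j)\Big|\le\varepsilon\sum_{j<n}\lambda(r_j)+O\big(\ln(1/|J|)\big);$$

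*(b) almost every point of $\mathcal A$ eventually leaves $\mathcal A$.*

*Proof.* (a) By Lemma 1, for $t=n\lambda\le2$ the derivative of $F^n$ in the coordinates $(u,v)$ is

$$\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}+\eta.$$

Split the orbit into blocks of $\lceil1/\lambda\rceil$ steps. From one block to the next, $\lambda$ changes by a factor $1+\eta$. A block maps both coordinate vectors, and the cone $1/2\le v/u\le2$, into this cone. It multiplies $u+v$ by $e+\eta$. This proves (a), the logarithmic term coming from the rescaling of $I$.

(b) Fix $c$; constants may now depend on it. Let $\mathcal A'$ be an open annulus wider than $\mathcal A$ by a fixed factor, and put $\ell'=F^+\ell=F^-\ell$. The proof of (a) gives two facts along orbits in $\mathcal A'$.

- The images of $\partial_\theta$ have slope $O(\lambda)$. Their $\theta$-components $L_j>0$ satisfy $L_n/L_j\ge C^{-1}\Lambda^{n-j}$ for some $\Lambda>1$.
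- The images of $\partial_I$ have positive $\theta$-component. Indeed, $v>0$ during the first block, and one step sends a vector with $u\ge0$, $v>0$ to one with $u>0$. Afterwards the cone applies.

By the second fact, only countably many orbit segments in $\mathcal A'$ join $\ell$ to $\ell$. Excluding countably many choices of $\partial\mathcal A'$, we may also assume that almost no point of $\ell$ or $\ell'$ ever lands on it.

Let $W_n$ be the set of $z$ with $F^{-j}z\in\mathcal A'\setminus\ell'$ for $0\le j\le n$, and let $W^-=\bigcap W_n$. Define $W^+$ likewise, with forward iterates and $\ell$. Since $F$ is injective and preserves area, $W^+=W^-$ up to a null set.

*Distortion.* Call the level curves of $I\circ F^{-n}$ in $W_n$ the $n$-leaves. They are nearly horizontal graphs. When such a graph is expanded by a factor $L$ in $\theta$, area preservation changes its second derivative $\kappa$ into $L^{-3}(\kappa+O(1))$. The leaves thus have uniformly bounded curvature. Their preimages shrink exponentially, so $L_n$ varies by a bounded factor along each leaf. Since $\partial_I(I\circ F^{-n})=L_n$, we obtain, uniformly in $n$:

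$(*)$ The $n$-leaves through a set $S\subset\ell$, followed over an angle $s$, sweep an area of at most $Cs|S|$. If they all extend that far, the area is at least $C^{-1}s|S|$.

*Regular points.* Call $z\in W^-$ $\sigma$-regular up to time $n$ if

$$\operatorname{dist}(F^{-j}z,\ \ell'\cup\partial\mathcal A')\ge\sigma\Lambda^{-j}\quad\text{for }0\le j\le n.$$

Its $n$-leaf then extends over an angle $\sigma/C$ on each side. By the Borel-Cantelli lemma, almost every point of $W^-$ is $\sigma$-regular for all times, for some $\sigma>0$.

The same holds, with respect to length, on $S=\ell\cap W^-$. Let $S_n$ be the set of points of $S$ that are $\sigma$-regular up to time $n$ but not $n+1$. The map $F^{-n-1}$ sends their leaf segments into a $C\sigma\Lambda^{-n}$-neighborhood of $\ell'\cup\partial\mathcal A'$. By $(*)$, $|S_n|\le C\Lambda^{-n}$, with $C$ independent of $\sigma$. For fixed $n$, also $|S_n|\to0$ as $\sigma\to0$, which proves the claim.

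Apply $(*)$ to the regular points near a density point and let $n\to\infty$. It follows that, for almost every $p\in S$, each one-sided neighborhood of $p$ meets $W^-$ in positive area. Reversing time gives the same statement for $\ell'\cap W^+$ and $W^+$.

*The trace on $\ell$ is null.* For almost every $p\in S$, the point $F^+p$ is therefore a limit of points of $W^+$. Its forward orbit misses $\ell$ and $\partial\mathcal A'$, so if it left $\mathcal A'$, a whole neighborhood would leave too. Hence $F^+p\in W^+$.

The time-reversed argument gives $(F^-)^{-1}F^+p\in W^-$. By (3), this point is $p+(0,J)$. Thus the bounded set $S$ contains its own translate by $J$, up to a null set, and so $|S|=0$.

*Conclusion.* Almost every point that stays in $\mathcal A$ in the future also stays there in the past, and is $\sigma$-regular for some $\sigma$. Let $z$ be such a point. The images of its $n$-leaf grow exponentially, and they remain in $\mathcal A'$ while they are shorter than one turn. They therefore reach $\ell$ within $j(\sigma)$ steps, at a point of $W_n$. By $(*)$ and area preservation, the set of these $z$ has area at most $C(j(\sigma)+1)\,|\ell\cap W_n|$. This tends to zero as $n\to\infty$. ∎

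Theorem 3 concerns annuli that shrink with $J$. We next construct orbits that cross a fixed part of the island.

**Theorem 4.** *Assume (H) and $\beta J<0$. There are $\rho,M,\kappa,C>0$, independent of $c$, such that the following holds for small $|c|$. Let $\bar I_j=\bar r_j^2/2$, $0\le j\le n$, satisfy*

$$M|J|^{1/3}\le\bar r_j\le\rho,\qquad |\bar I_j-\bar I_{j-1}|\le\kappa J^2\bar r_j^2/\sqrt{E_j},\qquad E_j=E(\bar r_j).$$

*Then an open set of orbits satisfies $|I_j-\bar I_j|\le C\sqrt{E_j}$ for all $j\le n$.*

Choosing the fastest schedule and integrating, we get orbits that go from amplitude $O(|J|^{1/3})$ to amplitude $r\le\rho/2$ in

$$O\big(|J|^{-3/2}r^{1/2}+J^{-2}r^{(N+1)/2}\big)$$

returns. In particular, no invariant set separates these two amplitudes. The exponent $3/2$ agrees with the cantorus flux of the sawtooth map [5]. The proof adapts Mather's idea of modifying the action where minimizers do not go [14].

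*Proof.* Choose $M$ and $\rho$ so that $E/r^4$ is small. Define $h^\pm$ by $dh^\pm=I'd\theta'-I\,d\theta$. The form $I\,d\theta=\frac12(Y\,dX-X\,dY)$ is smooth on the disc and vanishes along $\ell$. By (3), we can thus normalize $h^+=h^-\circ Z$ on all of $\ell$.

In the variables $(\theta,\theta')$, the two functions then join into a continuous generating function $h$. It is invariant under a simultaneous shift by $2\pi$, and $I=-\partial_1h$, $I'=\partial_2h$. By (3), $\partial_1h$ jumps by $J\chi r(1+O(r))<0$ as $\theta$ increases through any multiple of $\pi$. These are concave corners.

Write $h=h_0(\Delta)+k(\theta,\Delta)$, with $\Delta=\theta'-\theta$ and $h_0'=\omega^{-1}$. Then

$$dk=(I'-I)\,d\theta+(I'-h_0'(\Delta))\,d\Delta,$$

so (6) gives $|\partial_\theta^i\partial_\Delta^lk|\le CEr^{-2l}$ for $1\le i+l\le2$.

For each $j$ we define $h_j$ on the whole plane. We extend $h_0$ with $h_0''\asymp1$. In $k$, we replace $\Delta$ by a smooth cutoff that equals $\Delta$ where $h_0'\in[\bar I_j/2,2\bar I_j]$ and takes values where $h_0'\in[\bar I_j/3,3\bar I_j]$. The corners of $h_j$ have strength at least $2e_j$, where $e_j=\chi|J|\bar r_j/4$. Away from them, the second derivative of $h_j$ along $(u,u')$ is at most

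$$C[(u'-u)^2+E_ju^2]. \tag{13}$$

Put $\mu_0=0$ and $\mu_j=2\pi(\bar I_j-\bar I_{j-1})$. Let $V_j$ be continuous, with slope $\operatorname{sgn}(\mu_j)e_j$ between $0$ and $\mu_j/e_j$ modulo $2\pi$, and constant elsewhere. All corners of $h_j+V_j$ are concave, and those on $\pi\mathbb Z$ have strength at least $e_j$. Minimize, with free endpoints,

$$\mathcal S=\sum_{j=0}^{n-1}\Big[h_j(\theta_j,\theta_{j+1})+V_j(\theta_j)-\frac{\mu_j}{2\pi}\theta_j-\bar I_j(\theta_{j+1}-\theta_j)\Big].$$

Each summand is periodic under the simultaneous shift and coercive in $\Delta$, so a minimizer exists.

Let $n_j=\lceil E_j^{-1/2}\rceil$. The values $E_i$ with $|i-j|\le n_j$ are comparable, since $\bar I$ changes by $O(|J|\bar r_j)$ over this range. Take the variation $u_i=s\,(1-|i-j|/n_j)_+$, and let $d_j=\operatorname{dist}(\theta_j,\pi\mathbb Z)$. By (13) and the corner at site $j$,

$$0\le\mathcal S(\theta+u)+\mathcal S(\theta-u)-2\mathcal S(\theta)\le C_1\sqrt{E_j}\,s^2-e_j(s-d_j)_+.$$

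With $s=e_j/(2C_1\sqrt{E_j})$, this gives $d_j\ge s/2$. For $\kappa$ small, $s/2>|\mu_j|/e_j$. The minimizer therefore avoids the corners and the support of $V_j'$. Its stationarity conditions are

$$I_j:=\partial_2h_{j-1}=-\partial_1h_j\quad(0<j<n),\qquad I_0:=-\partial_1h_0=\bar I_0,\qquad I_n:=\partial_2h_{n-1}=\bar I_{n-1}.$$

Next take $u_i=\pm2\pi(1-(j-i)/n_j)_+$ for $i\le j$, and $u_i=\pm2\pi$ for $i\ge j$. The summands with $i\ge j$ do not change. Stationarity and (13) give

$$0\le\pm2\pi(I_j-\bar I_{j-1})+C\sqrt{E_j}.$$

Thus $|I_j-\bar I_j|\le C\sqrt{E_j}\ll\bar I_j$, and the cutoffs are never active. The minimizer is an orbit of $F$ whose first $n$ points are off $\ell$. By continuity, nearby orbits satisfy the same bounds with a larger $C$. ∎

## VII. Origin of the asymmetry in the ESNM

For $a>1/2$, the unperturbed ESNM has two period-2 orbits, $(0,y_*)\leftrightarrow(1/2,y_*)$, with $y_*=\pm\sqrt{1-1/(2a)}$. To apply the theorems we need the sign of their twist. Put $\sigma=2\pi aby_*$.

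**Proposition 1.** *If $0<\sigma^2\le5/8$ and $\pi^{-1}\arcsin\sigma$ is irrational, then (H) holds and*

$$\operatorname{sgn}(\beta J)=\operatorname{sgn}(c\,y_*\sin2\pi m). \tag{14}$$

*The irrationality condition holds whenever $a$ and $b$ are algebraic.*

*Proof.* Let $\varphi_n=2\pi(x_n-n/2)$, $p_n=-4\pi ay_*(y_n-y_*)$ and $\varkappa=1/(8\pi ay_*^2)$. For $c=0$,

$$p_{n+1}=p_n+2\sigma(-1)^n\sin\varphi_n,\qquad \varphi_{n+1}-\varphi_n=p_{n+1}-\varkappa p_{n+1}^2.$$

Linearization gives $2\cos\alpha=2-4\sigma^2$ and $\chi^2\sin\alpha=-4ay_*(1-\sigma)$. Hence $|\alpha|=2\arcsin|\sigma|$, and $\alpha$ has the sign of $-y_*$. For algebraic $a,b$, the number $\sigma^2$ is a nonzero algebraic multiple of $\pi^2$. Then $\cos\alpha$ is transcendental and $\alpha/\pi$ is irrational.

With $\Delta=\varphi_{n+1}-\varphi_n$, the Lagrangian is

$$\tfrac12\Delta^2+\tfrac13\varkappa\Delta^3+\tfrac12\varkappa^2\Delta^4+\cdots-2\sigma(-1)^n\cos\varphi_n.$$

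The normal form (2) supplies solutions, to any order, of the form $\varphi_n=\sum_lU_l\sin l(\theta+n\vartheta)$ for even $n$. For odd $n$ the coefficients are $V_l$, and $2|\vartheta|=|\omega|$. The coefficients make the Lagrangian stationary once it is summed over two steps and averaged over $\theta$ [15]. Its quadratic part is

$$\tfrac12\sum_l\big[(1+\sigma)U_l^2+(1-\sigma)V_l^2-2U_lV_l\cos l\vartheta\big].$$

To leading order, $\sin\vartheta=\sigma$ and $(U_1,V_1)=A(\sqrt{1-\sigma},\sqrt{1+\sigma})$. The cubic and quartic terms contribute

$$\varkappa\sigma^2\sqrt{1-\sigma^2}\,A^2(V_2-U_2)+\big(\tfrac32\varkappa^2\sigma^4+\tfrac18\sigma^2\big)A^4.$$

The quadratic form for $l=2$ has determinant $\sigma^2(3-4\sigma^2)$. Eliminating $U_2$ and $V_2$ adds $-2\varkappa^2\sigma^4(1-\sigma^2)A^4/(3-4\sigma^2)$. What remains, to order $A^4$, is

$$A^2\sqrt{1-\sigma^2}\,\big(\sqrt{1-\sigma^2}-\cos\vartheta\big)+QA^4,\qquad Q=\frac{\sigma^2}8+\varkappa^2\sigma^4\,\frac{5-8\sigma^2}{2(3-4\sigma^2)}.$$

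Stationarity in $A$ gives $\cos\vartheta=\sqrt{1-\sigma^2}+2QA^2/\sqrt{1-\sigma^2}+O(A^4)$. Since $Q>0$, $|\omega|$ decreases with the amplitude at a nonzero rate. So $\beta$ is nonzero and has the sign of $-\alpha$, which is that of $y_*$. ∎

The values $a=b=0.53$ used in Ref. [10] give $\sigma^2\approx0.176$, so the proposition applies. For $m=0.8$ and small $c>0$, the lower chain obeys Theorem 2 and the upper chain obeys Theorems 3 and 4. Reversing the sign of $c\sin2\pi m$ exchanges their roles.

This matches the asymmetry seen in the simulations of Ref. [10]. There, a test with $10^6$ iterations first detects chaos in the upper chain near $c=10^{-10}$. That is consistent with a Lyapunov exponent of order $\sqrt c$, since $10^6\sqrt c=10$ at this value.

## VIII. Conclusions

We have shown that a nonzero jump removes every invariant curve enclosing a point of the discontinuity line. For a small jump, what replaces the curves is decided by the sign of $\beta J$.

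When $\beta J>0$, the center of the island fragments. The pieces are KAM islands labeled by fractions, with the sizes (8) and the area distribution (12). They retain at least $3\ln2-\pi^2/8$ of the area, up to an arbitrarily small error, independently of $f$, $g$ and $\Omega$.

When $\beta J<0$, the corresponding annuli are hyperbolic, with rate $\sqrt{|\beta J|\chi r/\pi}$, and they trap zero area. Some orbits reach a fixed distance from the center within $O(J^{-2})$ returns. In the ESNM, Eq. (14) assigns one behavior to each of the twin period-2 chains.

Theorems 2–4 are asymptotic in $c$ and give no explicit thresholds. They do not cover the core $r\lesssim|J|^{1/3}$ or the outer part of the island. We have therefore not proved escape all the way to $|y|=1$. Transport between the fragments when $\beta J>0$, which the simulations suggest, also remains unproved.
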